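\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ttt}{\mathbb T}
\newcommand{\CF}{\mathcal C}
\newcommand{\IF}{\mathcal I}
\newcommand{\PF}{\mathcal P}
\newcommand{\RF}{\mathcal R}
\newcommand{\SF}{\mathcal S}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\labtequ}[2]{\begin{equation}\label{#1}\begin{minipage}[c]{0.88\textwidth}\centering #2\end{minipage}\end{equation}}

\begin{document}

\title{A short proof that the consistently planar Cayley graphs are effectively enumerable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Georgakopoulos and Hamann characterised the Cayley graphs that embed consistently in the plane by group presentations with non-crossing relators, and deduced that the finitely generated ones can be effectively enumerated. We give a short, self-contained proof, valid for all countable generating sets. It needs no reduction to 3-connected graphs, no theorem on accessibility or finite presentability, and no form of Maskit's planarity theorem.
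\end{abstract}

\section{Introduction}

\subsection{Overview}

Some planar Cayley graphs can only be drawn with accumulation points of vertices, and their face boundaries need not provide a presentation of the group. Droms \cite{Droms} showed that the finitely generated groups with planar Cayley graphs are nevertheless finitely presented, and Dunwoody \cite{Dunwoody} described their structure. Answering a question of Droms et al., Georgakopoulos and Hamann \cite{GH1,GH2} showed that they can be effectively enumerated.

The first of their two papers treats \emph{consistent} embeddings, in which the group respects the cyclic order of the edges around the vertices up to reflection. It matches these embeddings with \emph{special planar presentations}, whose relators do not cross when read in a plane tree. The class is a natural one. It contains the simple 3-connected planar Cayley graphs \cite[Lemma~2.3]{GH1}, and its finitely generated groups are precisely those that act faithfully and properly discontinuously on a planar surface \cite[Theorem~1.1]{Kleinian}.

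\subsection{Results}

We reprove the main theorem of \cite{GH1}. Throughout, generating sets are finite or countably infinite.

\begin{thm}[{\cite[Theorem~1.3]{GH1}}]\label{main}
A Cayley graph has a consistent embedding if and only if it has a special planar presentation. If its generating set is finite, the presentation can be chosen finite. The finitely generated Cayley graphs with a consistent embedding can be effectively enumerated.
\end{thm}

In both directions we retain the prescribed cyclic order, and the prescribed set of generators that reverse it. The relators are supplied by the following statement, whose terms are defined in Section~\ref{sec:exist}.

\begin{thm}\label{cycles}
Let $G$ be a consistently embedded Cayley graph of a group $\Gamma$.
\begin{enumerate}[\rm (i)]
\item Some $\Gamma$-invariant nested set of cycles generates all closed walks of $G$.
\item If $G$ has finite degree $d$, then every $\Gamma$-invariant nested set of cycles has at most $d(d-1)$ orbits.
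\end{enumerate}
\end{thm}

\subsection{Earlier work and the ideas of the proof}

In \cite{GH1}, the presentation is obtained for locally finite 3-connected graphs from two substantial results. One is Droms's theorem. The other is Hamann's version of Theorem~\ref{cycles}\,(i) for 3-connected graphs \cite{Hamann}, proved by uncrossing cycles in a transfinite recursion. Lower connectivity is handled in \cite{GH2}. The topological counterpart of this direction is Maskit's planarity theorem \cite{Maskit}, which describes the regular planar coverings of surfaces of finite type by disjoint simple loops. See \cite{BowMaskit,Dunwoody} for treatments of it using tracks.

Our relators are simply the cycles that are not generated by smaller cycles. Length alone is too coarse a notion of size for this purpose: in the cylindrical grid $Cay\langle a,b\mid aba^{-1}b^{-1},a^3b^3\rangle$, the shortest cycles around the cylinder include those labelled $a^3b^3$, which cross their own translates. We break ties with a lexicographic norm, after which one inequality excludes all crossings.

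Such norms, and their use in proving that irreducible \emph{cuts} are nested, go back to Bergman \cite{Bergman}; see also Bowditch \cite{BowCantor} and Dicks \cite{Dicks}. We adapt the idea in two ways. We count pairs of sides of edges, so that no dual graph is needed, and we compare a cycle with the faces that a second cycle cuts out of it, so that we obtain generation up to homotopy. Part (ii) is a combinatorial form of Kneser's finiteness argument \cite{Kneser}.

For the converse, \cite{GH1} first removes subword relations among the relators. It then combines a fundamental domain with bipartitions of an auxiliary 2-complex to show that cycles cross an even number of times. We keep the parity idea, but bilinearity of the intersection form lets us check it on the relators alone. Intersection numbers are a classical test for the planarity of a covering \cite{Papa}, and counting them along common subpaths is familiar from \cite{CL}.

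None of the results just mentioned is used below. From topology we need only the Jordan--Schoenflies theorem, the fact that the faces of a finite 2-connected plane graph are bounded by cycles \cite[Section~4.2]{Diestel}, and the mod~2 intersection form of a compact surface.

Section~\ref{sec:def} fixes the terminology. Sections~\ref{sec:exist} and~\ref{sec:planar} prove the two implications of Theorem~\ref{main}, and can be read independently.

\section{Definitions}\label{sec:def}

\subsection{Cayley graphs and presentations}

Graphs may have loops and parallel edges, so cycles may have length 1 or 2. Every edge consists of two \emph{half-edges}.

For a presentation $\PF=\langle\SF\mid\RF\rangle$, let $\IF$ be the set of $s\in\SF$ for which $s^2$ or $s^{-2}$ belongs to $\RF$. Put
\[
\SF':=\SF\cup(\SF\setminus\IF)^{-1},\qquad F:=\langle\SF\mid s^2,\ s\in\IF\rangle .
\]
Let $\ttt$ be the Cayley graph of $F$, with single undirected edges for the generators in $\IF$. It is a tree. If $N$ is the normal closure of $\RF$ in $F$, then $\PF$ presents $\Gamma=F/N$, and its Cayley graph is $G=Cay(\PF)=\ttt/N$. At each vertex of $\ttt$ or $G$ there is one half-edge for each letter of $\SF'$. The group $\Gamma$ acts freely on the vertices of $G$ by left multiplication. Reading a word from a vertex \emph{induces} a walk.

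If some $s\in\IF$ is trivial in $\Gamma$, the quotient folds each $s$-edge in half. We regard the result as a pendant edge, which a walk reading $s$ traverses out and back. In a drawing it may be exchanged for a thin loop.

\subsection{Embeddings in the plane}

An \emph{embedding} is a drawing in $\R^2$ without crossings. It gives each vertex a \emph{spin}, the clockwise cyclic order of its half-edges. In a Cayley graph we view this as a cyclic order of $\SF'$.

An embedding of $G$ is \emph{consistent} if there are a cyclic order $\sigma$ of $\SF'$ and a map $\tau\colon\SF\to\Z_2$ with the following properties. The identity has spin $\sigma$, and the spins at the ends of an $s$-edge are equal if $\tau(s)=0$ and are reverses of each other if $\tau(s)=1$.

Given any $\sigma$ and $\tau$, extend $\tau$ to a homomorphism $F\to\Z_2$. Assign to the vertex $g$ of $\ttt$ the spin $\sigma$ if $\tau(g)=0$, and the reverse of $\sigma$ otherwise. If $\tau(N)=0$, these spins descend to $G$, and we say that an embedding of $G$ realising them has \emph{type} $(\sigma,\tau)$.

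An embedding is consistent exactly when it has a type. Indeed, for $|\SF'|\ge3$ a closed walk must reverse the spin an even number of times, while for $|\SF'|\le2$ there is only one cyclic order and we can take $\tau=0$. An element $\gamma$ of $F$ or $\Gamma$ preserves all spins if $\tau(\gamma)=0$, and reverses all spins if $\tau(\gamma)=1$.

\subsection{Planar presentations}

Fix $\sigma$ and $\tau$. The spins determine which half-edges branch off an oriented double ray (two-way infinite path) of $\ttt$ to the left, and which to the right. Two double rays $L,M$ \emph{cross} if they intersect in a finite path, possibly a single vertex, and $L$ joins $M$ from one side and leaves it to the other. Equivalently, when $\ttt$ is drawn with these spins and without accumulation points, $L$ meets both components of $\R^2\setminus M$.

As is implicit in \cite{GH1}, a word $W$ of infinite order in $F$ is always replaced by its cyclic reduction in $F$. Its two-way infinite repetition $W^\infty$ then induces double rays in $\ttt$. Two words $W,Z$ \emph{cross} if a double ray induced by $W^\infty$ crosses one induced by $Z^\infty$. Words of finite order in $F$ are conjugate to $1$ or to a letter of $\IF$. They induce no double rays and cross nothing.

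\begin{defi}[\cite{GH1}]
The triple $(\PF,\sigma,\tau)$ is a \emph{special planar presentation} if
\begin{enumerate}[(sP1)]
\item no relator crosses a relator, itself included, and
\item $\tau(W)=0$ for every relator $W$.
\end{enumerate}
\end{defi}

Along double rays induced by $W^\infty$ and $Z^\infty$, the labels repeat with the common period $|W||Z|$. Hence
\labtequ{period}{two such double rays coincide if they share $|W||Z|$ consecutive edges.}

\section{Consistent embeddings give special planar presentations}\label{sec:exist}

In this section $G=\ttt/N$ is a Cayley graph of $\Gamma$ with an embedding of type $(\sigma,\tau)$. We work in the sphere $\R^2\cup\{\infty\}$.

\subsection{Sides of cycles}

Every edge has two \emph{banks}. Formally, a bank is an edge together with a direction, and it stands for the strip immediately to the left of that directed edge. If $H$ is a finite subgraph, each bank of $G$ lies in one face of $H$, and each face of $H$ contains a bank provided that $H$ has an edge. We may therefore identify a face with the set of banks lying in it.

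In particular, a cycle $C$ partitions the banks into two \emph{sides} $A$ and $A^*$. The edges of $C$ are those with a bank in each side. If $D$ is a cycle with sides $B,B^*$, the four sets
\[
A\cap B,\qquad A\cap B^*,\qquad A^*\cap B,\qquad A^*\cap B^*
\]
are the \emph{quadrants} of $C$ and $D$. The two cycles are \emph{nested} if some quadrant is empty. A set of cycles is nested if every two of its members are.

Let $\gamma\in\Gamma$ send the left bank of a directed edge $e$ to the left bank of $\gamma e$ if $\tau(\gamma)=0$, and to its right bank otherwise. This is an action of $\Gamma$ on the banks, and
\labtequ{equi}{$\gamma$ maps the sides of $C$ to the sides of $\gamma C$.}
For the banks of edges of $C$, the definition shows that left and right are all kept or all exchanged, according to $\tau(\gamma)$. The same is true for any other edge, because its side is found by following a path from it to $C$ and inspecting the spin at the first vertex of $C$ reached.

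\subsection{Irreducible cycles}

Enumerate $\SF$ as $s_1,s_2,\dots$, and give weight $i$ to the edges labelled $s_i$. Enumerate the $\Gamma$-orbits of unordered pairs of banks as $O_1,O_2,\dots$. A set of banks \emph{splits} a pair if it contains exactly one of its two elements. For a union $A$ of faces of a finite subgraph $H$, define
\begin{align*}
c_0(A)&:=\text{the total weight of the edges whose two banks are split by }A,\\
c_k(A)&:=\text{the number of pairs in $O_k$ split by }A\qquad(k\ge1).
\end{align*}
These numbers are finite. For $c_0$ this is clear. For $c_k$, take a pair $p\in O_k$ and a finite connected subgraph $K$ containing its edges. Then $A$ can split $\gamma p$ only if $\gamma K$ meets $H$, which happens for only finitely many $\gamma$.

The \emph{norm} of $A$ is the sequence $\nm A:=(c_0(A),c_1(A),\dots)$. We add norms coordinatewise and order them lexicographically; this order is compatible with addition. The two sides of a cycle $C$ have the same norm, which we denote by $\nm C$. By \eqref{equi}, $\nm{\gamma C}=\nm C$.

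A cycle of weight at most $n$ has at most $n$ edges, all with labels among $s_1,\dots,s_n$, so there are finitely many orbits of such cycles. We can thus use induction on the norm of a cycle.

A set of cycles \emph{generates} a closed walk if that walk becomes null-homotopic once a disc is attached to $G$ along each of these cycles. Call a cycle \emph{irreducible} if it is not generated by cycles of smaller norm. The irreducible cycles form a $\Gamma$-invariant set. By induction they generate every cycle, and hence every closed walk. Theorem~\ref{cycles}\,(i) is therefore a consequence of the next lemma.

\begin{lem}\label{nested}
Any two irreducible cycles are nested.
\end{lem}

\begin{proof}
Suppose that $C$ and $D$ are irreducible and that all four quadrants are non-empty. Then $C$ and $D$ have at least two common vertices. Otherwise $D$ would avoid one side of $C$, and that side, being connected, would lie within one side of $D$. So $C\cup D$ is 2-connected, and each of its faces is a side of a cycle. Each quadrant is a union of such faces. We claim that
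\labtequ{face}{$\nm f\le\nm Q$ for every face $f$ of $C\cup D$ contained in a quadrant $Q$.}
The two banks of an edge of $C\cup D$ lie in different quadrants, so $c_0(Q)$ is the sum of the positive numbers $c_0(f)$ over the faces $f\subseteq Q$. Thus either $f=Q$ or $c_0(f)<c_0(Q)$, which proves \eqref{face}.

Name the sides $A,A^*$ of $C$ and $B,B^*$ of $D$ so that $A\cap B$ has the least norm among the quadrants. The faces of $C\cup D$ inside $A$ tile a disc bounded by $C$, so their boundary cycles generate $C$. As $C$ is irreducible, one of these faces has norm at least $\nm A$. By \eqref{face}, so does $A\cap B$ or $A\cap B^*$, and the latter has the larger or equal norm. Applying the same reasoning to $D$ and $B$, we obtain
\begin{equation}\label{large}
\nm{A\cap B^*}\ge\nm A\qquad\text{and}\qquad\nm{A^*\cap B}\ge\nm B .
\end{equation}

Now consider any pair of banks. If both $A\cap B^*$ and $A^*\cap B$ split it, then it has a bank in each of them, so both $A$ and $B$ split it. If just one of them splits it, then its banks lie in different quadrants, so $A$ or $B$ splits it. Therefore
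\[
c_k(A\cap B^*)+c_k(A^*\cap B)\le c_k(A)+c_k(B)\qquad\text{for all }k\ge0 .
\]
A pair with one bank in $A\cap B$ and the other in $A^*\cap B^*$ contributes $0$ to the left-hand side and $2$ to the right-hand side. Such a pair exists, so the inequality is strict for some $k$. Hence $\nm{A\cap B^*}+\nm{A^*\cap B}<\nm A+\nm B$, contradicting \eqref{large}.
\end{proof}

\subsection{Counting the orbits}

\begin{proof}[Proof of Theorem~\ref{cycles}\,(ii)]
It is enough to bound $m$ when $\CF$ is a nested set of cycles consisting of $m<\infty$ orbits. Every edge then lies on finitely many members of $\CF$.

For a directed edge $e$, let $\CF(e)$ be the set of those sides of members of $\CF$ that contain the left bank of $e$ but not its right bank. If $A,B\in\CF(e)$, then $A\cap B$ and $A^*\cap B^*$ are non-empty, so nestedness gives $A\subseteq B$ or $B\subseteq A$. Thus $\CF(e)$ is a finite chain. By its definition,
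\labtequ{sandwich}{if $B$ is a side of a member of $\CF$, and $A\subseteq B\subseteq A'$ with $A,A'\in\CF(e)$, then $B\in\CF(e)$.}

Orient a cycle $C\in\CF$ and let $A$ be its left side. We claim that $A$ is the largest element of $\CF(e)\cap\CF(f)$ for some consecutive edges $e,f$ of $C$ (with $e=f$ if $C$ is a loop).

Suppose not. Then $A$ has an immediate successor $A_e$ in $\CF(e)$ for every edge $e$ of $C$. For consecutive $e,f$, some $A'\supsetneq A$ lies in both $\CF(e)$ and $\CF(f)$. By \eqref{sandwich} we have $A_e\in\CF(f)$ and $A_f\in\CF(e)$, so $A_e=A_f$. Going round $C$, we find a single side $B\ne A$ that belongs to $\CF(e)$ for all edges $e$ of $C$. The cycle bounding $B$ contains $C$ and so equals $C$. This gives $B=A$, a contradiction.

The members of $\CF$ through a given pair of half-edges at a vertex are linearly ordered by the corresponding chain $\CF(e)\cap\CF(f)$. This order is well defined up to reversal, and by \eqref{equi} the action of $\Gamma$ respects it up to reversal. By the claim, every orbit in $\CF$ therefore contains a cycle that is first or last in the order belonging to some pair of half-edges at the identity. There are $\binom d2$ such pairs, so $m\le2\binom d2$.
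\end{proof}

\subsection{The presentation}

\begin{thm}\label{exist}
If $G$ has an embedding of type $(\sigma,\tau)$, then $G=Cay(\PF)$ for a special planar presentation $(\PF,\sigma,\tau)$. If $\SF$ is finite, then $\PF$ can be chosen finite.
\end{thm}

\begin{proof}
Let $\RF$ consist of one word read around a representative of each orbit of irreducible cycles, the words $s^2$ with $s\in\IF$, and those letters of $\IF$ that are trivial in $\Gamma$. If $\SF$ is finite, so is $\RF$, by Lemma~\ref{nested} and Theorem~\ref{cycles}\,(ii). All these words lie in $N$, which gives (sP2).

Conversely, take a word in $N$, and delete those of its letters from $\IF$ that are trivial in $\Gamma$. The closed walk it then induces is generated by irreducible cycles. It can thus be turned into the trivial walk by inserting and deleting backtracks and irreducible cycles, and each such move is a consequence of $\RF$. So $\langle\SF\mid\RF\rangle$ presents $\Gamma$.

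Suppose that two double rays induced by relators cross in $\ttt$. Their projections to $G$ wind around irreducible cycles $C$ and $D$. The projection preserves spins, so $D$ has an edge on each side of $C$. Each of these two edges has a bank on each side of $D$. All four quadrants are then non-empty, contrary to Lemma~\ref{nested}. This proves (sP1).

Finally, $\RF$ might contain $s^{\pm2}$ for some $s\notin\IF$, which would change our convention for drawing the $s$-edges. In that case we replace this relator by $s^4$ and $s^6$. This affects neither the group nor the double rays, and (sP2) still holds.
\end{proof}

\section{Special planar presentations give consistent embeddings}\label{sec:planar}

\subsection{A criterion for planarity}

Let $G$ be a countable connected graph with a prescribed spin at each vertex. For a finite subgraph $H$, form the oriented \emph{ribbon surface} $U(H)$ from a disc for each vertex and a band for each edge. The bands are attached along disjoint arcs, in the order given by the spins and compatibly with the orientations of the discs. The surface $U(H)$ deformation retracts to $H$, and we may regard it as a subsurface of $U(H')$ when $H\subseteq H'$.

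Two closed walks $W,Z$ have an \emph{intersection number} $W\cdot Z\in\Z_2$. It is the parity of the number of their intersections after they are put in general position in any $U(H)$ containing both. This number depends only on their classes in $H_1(G;\Z_2)$, and it is bilinear. We include a proof of the following standard criterion.

\begin{lem}\label{criterion}
If $W\cdot Z=0$ for all closed walks $W,Z$, then $G$ has an embedding with the prescribed spins.
\end{lem}

\begin{proof}
Exhaust $G$ by finite connected subgraphs $H_0\subseteq H_1\subseteq\cdots$, where $H_0$ is a vertex and $H_{n+1}$ arises from $H_n$ by adding an edge $e$. We extend an orientation-preserving embedding of $U(H_n)$ in $\R^2$ to $U(H_{n+1})$. If $e$ has a new endvertex, we draw a small band and disc next to the attaching arc.

Otherwise the band of $e$ joins two arcs in the boundary of $U(H_n)$. Suppose they lie on different boundary circles. Then one of these circles, pushed slightly into $U(H_n)$, is crossed exactly once by a cycle of $H_{n+1}$ through $e$. Since that circle is homotopic to a closed walk, this contradicts the hypothesis. So both arcs lie on one circle $K$. As $U(H_n)$ is connected, it misses one component of $\R^2\setminus K$, and we draw the band there.

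The union of these embeddings restricts to the required drawing of $G$. If $G$ is locally finite, the discs and bands give each of its points a neighbourhood meeting only finitely many edges, so the drawing is also a homeomorphism onto its image.
\end{proof}

\subsection{Proof of planarity}

\begin{thm}\label{planar}
If $(\PF,\sigma,\tau)$ is a special planar presentation, then $G=Cay(\PF)$ has an embedding of type $(\sigma,\tau)$.
\end{thm}

\begin{proof}
By (sP2) we have $\tau(N)=0$, so the spins of $\ttt$ descend to $G$. Every element of $N$ is a product of conjugates of relators and their inverses, so the walks induced by relators span $H_1(G;\Z_2)$. Relators of finite order in $F$ induce null-homotopic walks. By Lemma~\ref{criterion} and bilinearity, it remains to show that $W\cdot Z=0$ whenever $W,Z$ are closed walks induced, at any vertices, by cyclically reduced relators of infinite order.

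A \emph{visit} of such a walk is a position between two cyclically consecutive letters of its word. It takes place at a vertex of $G$ and uses two distinct half-edges there, one incoming and one outgoing. These divide the remaining half-edges at that vertex into those on the left and those on the right.

Consider the pairs $(i,j)$ in which $i$ is a visit of $W$ and $j$ is a visit of $Z$ at the same vertex. Call $(i,j)$ an \emph{arrival} if the incoming half-edge of $i$ is on the left of $j$. Call it a \emph{departure} if the outgoing half-edge of $i$ is on the left of $j$. A pair may be both.

Push $Z$ slightly to its left in the ribbon surface, passing round the tip of any pendant edge it traverses. The resulting curve crosses, near each visit of $Z$, every half-edge on the left of that visit once, and it meets $G$ nowhere else. Hence
\begin{equation}\label{count}
W\cdot Z\equiv\#\{\text{arrivals}\}+\#\{\text{departures}\}\pmod2 .
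\end{equation}

Given an arrival $(i,j)$, lift $W^\infty$ and $Z^\infty$ to double rays $L$ and $M$ of $\ttt$ so that the visits $i$ and $j$ lift to the same vertex. At this vertex $L$ joins $M$ from the left. By \eqref{period}, $L$ eventually leaves $M$, and by (sP1) it leaves to the left. The two visits at the last common vertex thus form a departure, which does not depend on the chosen lift.

In the same way, following $L$ backwards from a departure leads to an arrival. These two maps are inverse to each other, so there are as many arrivals as departures. By \eqref{count}, $W\cdot Z=0$.
\end{proof}

\subsection{The enumeration}

\begin{proof}[Proof of Theorem~\ref{main}]
The first two assertions follow from Theorems~\ref{exist} and~\ref{planar}. For the third, we show that it is decidable whether a finite triple $(\PF,\sigma,\tau)$ is a special planar presentation.

Condition (sP2) is a parity check. For (sP1), note that the action of $F$ on $\ttt$ preserves crossings. So for relators $W,Z$ it suffices to examine the finitely many double rays through the identity that are induced by $W^\infty$ and $Z^\infty$. By \eqref{period}, any crossing between two of them is visible in the ball of radius $|W||Z|$ about the identity.

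Now list all finite triples $(\PF,\sigma,\tau)$ and output those that pass both tests. By Theorem~\ref{planar}, every output defines a Cayley graph with a consistent embedding. By Theorem~\ref{exist}, every finitely generated Cayley graph with a consistent embedding occurs.
\end{proof}

\end{document}
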